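# A Lax Pair with a Non-Removable Spectral Parameter for the Shearable and Extensible Elastic Rod in Discrete Arc Length and Time

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We find constitutive relations for which the geometrically exact rod, discrete in both arc length and time, is completely integrable. One Lax equation contains the compatibility, balance and constitutive equations. A closed rod of $N$ cross sections, with any rest shape, has $6N$ independent integrals in involution, and the discrete motions converge to the continuous ones at second order. The same construction gives an integrable lattice action for the $O(n)$ sigma model.

# I. INTRODUCTION

Shi, McClain and Hearst proposed Lax pairs for the Simo–Marsden–Krishnaprasad (SMK) rod equations [1], first with $s$ and $t$ continuous [2], then with $s$ discrete [3], and finally with both discrete [4]. In [4] the equations change with the spectral parameter, and the rod appears only when that parameter tends to zero. No integral of the rod motion is obtained from it.

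Here we construct a discrete rod whose equations are the Lax equation for all values of the spectral parameter at once (Theorem 1). We prove that it is Liouville integrable (Theorem 2) and convergent (Theorem 3). These results require a special material with a single wave speed $c$, and the time step $\Delta t=\Delta s/c$. For an arbitrary material we obtain an exact Lax pair whose parameter can be gauged away (Proposition 1).

# II. CONFIGURATIONS OF THE DISCRETE ROD

We let the rod move in a three-dimensional space of constant curvature $\kappa$. Ordinary space has $\kappa=0$, and the sphere underlying the Lax pair of [4] has $\kappa=\lambda^4$. Put
$$\mathbb A=\{a+\epsilon b:\ a,b\in\mathbb R,\ \epsilon^2=\kappa\},\qquad [a+\epsilon b]=b .$$
We identify quaternions over $\mathbb A$ with columns in $\mathbb A^4$, and pure quaternions with $\mathbb A^3$. Sc and Vec denote the scalar and vector parts, and $\langle x,y\rangle=\mathrm{Sc}(\bar xy)$ is the standard bilinear form.

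A cross section with its directors is an element $q$, up to sign, of the connected group $G=\{q:\langle q,q\rangle=1\}$.

- For $\kappa=0$, $q=(1+\tfrac12\epsilon\mathbf r)q'$, where $\mathbf r$ lies on the centerline and the real unit quaternion $q'$ turns the lab frame into the director frame.
- For $\kappa>0$, the substitutions $\epsilon\to\pm\sqrt\kappa$ give real unit quaternions $q_\pm$, and the centerline point is $\kappa^{-1/2}q_+q_-^{-1}$.
- For $\kappa<0$, $G=SL(2,\mathbb C)$.

Let $s=k\Delta s$ and $t=l\Delta t$. As in [4], $f^1=f(k+1,l)$ and $f_1=f(k,l+1)$. The relative motions of neighboring cross sections are
$$Q=q^{-1}q^1,\qquad R=q^{-1}q_1 . \tag{2.1}$$
The Gibbs vector of a quaternion is $\operatorname{gib}Q=\mathrm{Vec}\,Q/\mathrm{Sc}\,Q$. For a rotation through $\theta$ it has length $\tan(\theta/2)$. Strains and velocities are defined by
$$\Xi=\Omega+\epsilon\Gamma=\frac{2\operatorname{gib}Q}{\Delta s},\qquad \xi=\omega+\epsilon\gamma=\frac{2\operatorname{gib}R}{\Delta t}. \tag{2.2}$$
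Force and torque are combined into $\Sigma=P+\epsilon M$, and linear and angular momentum into $\sigma=p+\epsilon m$.

The rest shape is an arbitrary sequence $q_*(k)\in G$, with $Q_*=q_*^{-1}q_*^1$. Thus the intrinsic roll, tilt, twist, slide, shift and rise may differ at every step.

For a continuous rod, $\Xi=2q^{-1}\partial_sq$ and $\xi=2q^{-1}\partial_tq$, and the SMK equations are
$$\partial_t\Xi+\xi\times\Xi=\partial_s\xi,\qquad \partial_t\sigma+\xi\times\sigma=\partial_s\Sigma+\Xi\times\Sigma . \tag{2.3}$$

# III. LAX PAIR AND INTEGRALS FOR THE DISCRETE SMK EQUATIONS

## Arbitrary energy functions

Let $H(Q)$ and $h(R)$ be the elastic and kinetic energies. Both may depend on $k$. Define stress and momentum by requiring, for all $v\in\mathbb A^3$,
$$\frac{d}{d\tau}\Big|_0H(Qe^{\tau v/2})=\frac{[\Sigma^1\cdot v]}{\Delta s},\qquad \frac{d}{d\tau}\Big|_0h(Re^{\tau v/2})=\frac{[\sigma_1\cdot v]}{\Delta t}. \tag{3.1}$$
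Vary one cross section, $q\to qe^{\tau v/2}$, in the action $\Delta s\,\Delta t\sum(h-H)$. The two incoming links are multiplied on the right by $e^{\tau v/2}$, and the two outgoing links on the left by its inverse. Together with (2.1), this gives
$$QR^1=RQ_1, \tag{3.2a}$$
$$\frac{R\sigma_1R^{-1}-\sigma}{\Delta t}=\frac{Q\Sigma^1Q^{-1}-\Sigma}{\Delta s}. \tag{3.2b}$$
These are our discrete SMK equations. Their formal limit is (2.3). Variational schemes of this kind are due to Demoures, Gay-Balmaz, Kobilarov and Ratiu [5].

**Proposition 1.** *For each $\lambda\ne0$, system (3.2) is equivalent to $\hat U_1\hat V=\hat V^1\hat U$, where*
$$\hat U=Q^{-1}\begin{pmatrix}1&0\\ \lambda\Delta s\,\sigma&1\end{pmatrix},\qquad \hat V=R^{-1}\begin{pmatrix}1&0\\ \lambda\Delta t\,\Sigma&1\end{pmatrix}. \tag{3.3}$$

*Proof.* The diagonal entries give (3.2a). The lower left entries of the two sides are $\lambda(RQ_1)^{-1}(\Delta s\,R\sigma_1R^{-1}+\Delta t\,\Sigma)$ and $\lambda(QR^1)^{-1}(\Delta t\,Q\Sigma^1Q^{-1}+\Delta s\,\sigma)$. ∎

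Conjugation by $\mathrm{diag}(1,\lambda)$ removes $\lambda$ from (3.3), so this pair says nothing about integrability. We now choose the material.

## The integrable energy functions

Let $\mu=B+\epsilon A$ with $B^2\neq\kappa A^2$, so that $\mu$ is invertible, and let $c=\Delta s/\Delta t$. Take
$$H=-\frac{2}{\Delta s^2}\big[\mu\log\langle Q,Q_*\rangle^2\big],\qquad h=-\frac{2}{\Delta s^2}\big[\mu\log\langle R,1\rangle^2\big], \tag{3.4}$$
on configurations where the arguments of the logarithms are invertible. It is convenient to scale the momentum and the stress:
$$w=\frac{c\,\Delta s}{2\mu}\,\sigma,\qquad W=\frac{\Delta s}{2\mu}\,\Sigma . \tag{3.5}$$
The derivative of $\log\langle Qe^{\tau v/2},Q_*\rangle$ at $\tau=0$ is $-\tfrac12\operatorname{gib}(Q_*^{-1}Q)\cdot v$. Hence the constitutive relations (3.1) become
$$w_1=\operatorname{gib}R,\qquad W^1=\operatorname{gib}(Q_*^{-1}Q). \tag{3.6}$$
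Their continuous limit is linear, $\sigma=\mu\xi/c^2$ and $\Sigma=\mu(\Xi-\Xi_*)$. Writing $\delta$ for the departure from the rest value,
$$M=A\,\delta\Omega+B\,\delta\Gamma,\quad P=B\,\delta\Omega+\kappa A\,\delta\Gamma,\quad c^2m=A\omega+B\gamma,\quad c^2p=B\omega+\kappa A\gamma . \tag{3.7}$$

Let $\mathcal Q$ and $\mathcal R$ be the orthogonal 4-by-4 matrices of the maps $v\mapsto Q^{-1}vQ_*$ and $v\mapsto R^{-1}v$. With a spectral parameter $z\neq0$, define
$$U=\mathcal Q\begin{pmatrix}z&(1-z)w^T\\0&\mathbf 1_3\end{pmatrix},\qquad V=\mathcal R\begin{pmatrix}z&(1-z)W^T\\0&\mathbf 1_3\end{pmatrix}, \tag{3.8a}$$
$$\tilde U=\begin{pmatrix}0&U^{-T}\\U&0\end{pmatrix},\qquad \tilde V=\begin{pmatrix}0&V^{-T}\\V&0\end{pmatrix}, \tag{3.8b}$$
where $-T$ means inverse transpose. The dependent variables do not depend on $z$. The linear system $\Phi^1=\tilde U\Phi$, $\Phi_1=\tilde V\Phi$ is compatible when $\tilde U_1\tilde V=\tilde V^1\tilde U$, that is, when
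$$U_1^{-T}V=(V^1)^{-T}U . \tag{3.9}$$

**Theorem 1.**

*(a) Given the constitutive relations (3.6), Eq. (3.9) holds for all $z$ if and only if (3.2) holds.*

*(b) Let $Q,R,\sigma,\Sigma$ be unrelated fields. Suppose that (3.9) holds for all $z$ at a site where no nonzero element of $\mathbb A$ annihilates $c\sigma-\Sigma$. Then both (3.2) and (3.6) hold at that site.*

For $\kappa=0$ the condition in (b) is just $cp\ne P$. So the Lax equation generically contains all 24 scalar equations of the rod.

*Proof.* Write $|a\rangle\langle b|$ for the matrix $v\mapsto a\langle b,v\rangle$. For an idempotent $\Pi$, put $z^{\pm\Pi}=\mathbf 1+(z^{\pm1}-1)\Pi$. The triangular factors in (3.8a) are $z^{\Pi_\downarrow}$ and $z^{\Pi_\leftarrow}$, where
$$\Pi_\downarrow=|1\rangle\langle1-w|,\qquad \Pi_\leftarrow=|1\rangle\langle1-W| .$$
At $z=1$, Eq. (3.9) reads $\mathcal Q_1\mathcal R=\mathcal R^1\mathcal Q$, which is (3.2a). Moving these orthogonal factors to the left and cancelling them leaves
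$$z^{-\Pi_\uparrow}z^{\Pi_\leftarrow}=z^{-\Pi_\rightarrow}z^{\Pi_\downarrow}, \tag{3.10}$$
with
$$\Pi_\uparrow=|R(1-w_1)\rangle\langle R|,\qquad \Pi_\rightarrow=|Q(1-W^1)Q_*^{-1}\rangle\langle QQ_*^{-1}| .$$

(a) By (3.6), $R^{\pm1}=(\mathrm{Sc}\,R)(1\pm w_1)$ and $(Q_*^{-1}Q)^{\pm1}=\langle Q,Q_*\rangle(1\pm W^1)$. Therefore
$$\Pi_\uparrow=|1\rangle\langle1+w_1|,\qquad \Pi_\rightarrow=|1\rangle\langle 1+QW^1Q^{-1}| .$$
All four idempotents now have the same image. For two such idempotents $\Pi'\Pi=\Pi$, and so
$$z^{-\Pi'}z^{\Pi}=\mathbf 1+(1-z^{-1})(\Pi-\Pi'). \tag{3.11}$$
Thus (3.10) is equivalent to $\Pi_\uparrow+\Pi_\downarrow=\Pi_\rightarrow+\Pi_\leftarrow$, or $w_1-w=QW^1Q^{-1}-W$. Since $R$ commutes with $w_1$, this is (3.2b).

(b) Let $f$ and $f'$ be the images of the quaternion $1$ under $\mathbf 1-\Pi_\uparrow$ and $\mathbf 1-\Pi_\rightarrow$. The coefficient of $z$ in (3.10) gives
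$$|f\rangle\langle1-W|=|f'\rangle\langle1-w| .$$
The first column gives $f=f'$. The other columns show that each component of $f$ annihilates $w-W$. Hence $f=f'=0$, which means
$$R^{-1}=(\mathrm{Sc}\,R)(1-w_1),\qquad Q^{-1}Q_*=\langle Q,Q_*\rangle(1-W^1).$$
Taking norms shows that both scalar factors are invertible, so these relations are (3.6). Part (a) now gives (3.2b). ∎

## The five-point form

The displacement from rest is $x=qq_*^{-1}$. Let $x_\uparrow,x_\downarrow,x_\rightarrow,x_\leftarrow$ be its values at $(k,l+1)$, $(k,l-1)$, $(k+1,l)$, $(k-1,l)$.

Let $\mathcal O$ be the orthogonal map $v\mapsto q^{-1}vq_*$, so that $\mathcal Q=\mathcal O^1\mathcal O^{-1}$ and $\mathcal R=\mathcal O_1\mathcal O^{-1}$. The map $\mathcal O^{-1}$ sends $1$ to $x$. By (3.6), it sends $1-w$ to $u=x_\downarrow/\langle x,x_\downarrow\rangle$, and acts likewise on the other three links. The balance law therefore becomes
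$$\frac{x_\uparrow}{\langle x,x_\uparrow\rangle}+\frac{x_\downarrow}{\langle x,x_\downarrow\rangle}=\frac{x_\rightarrow}{\langle x,x_\rightarrow\rangle}+\frac{x_\leftarrow}{\langle x,x_\leftarrow\rangle}. \tag{3.12}$$
The rest shape has dropped out. In the same gauge, (3.9) reads
$$L_1^{-T}K=(K^1)^{-T}L,\qquad L=z^{|x\rangle\langle u|},\qquad K=z^{|x\rangle\langle x_\leftarrow|/\langle x,x_\leftarrow\rangle}. \tag{3.13}$$
The time step is explicit:
$$y=\frac{x_\rightarrow}{\langle x,x_\rightarrow\rangle}+\frac{x_\leftarrow}{\langle x,x_\leftarrow\rangle}-u,\qquad x_1=\frac{y}{\sqrt{\langle y,y\rangle}},\qquad u_1=\frac{x}{\langle x,x_1\rangle}. \tag{3.14}$$
Here $\langle y,y\rangle=1+w_1\cdot w_1$, and we take the principal root. For $\kappa<0$ we require $\langle y,y\rangle\ne0$, and the sign of the root does not affect the frame.

## Integrals and convergence

Suppose that $Q_*$ has period $N$ and that $q(k+N,l)=\Lambda q(k,l)$ for a fixed $\Lambda\in G$. Closed rods have $\Lambda=\pm1$. Then $x(k+N,l)=\Theta x(k,l)$, where
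$$\Theta v=\Lambda v\Lambda_*^{-1},\qquad \Lambda_*=q_*(N)q_*(0)^{-1}.$$
The states $(q,\sigma)$ form the phase space $T^*G^N$, of dimension $12N$.

**Theorem 2.** *For every $N\ge1$, $\kappa$, $\Lambda$ and $N$-periodic $Q_*$, the step (3.14) preserves the canonical symplectic form. It has $6N$ integrals, polynomial in $q$ and $\sigma$, that are in involution and are independent on a dense open set.*

The proof is in Appendix A. For even $N$, the integrals are built from the characteristic polynomial of
$$T(z)=\Theta^{-1}L(N-1)^{-T}L(N-2)\cdots L(1)^{-T}L(0). \tag{3.15}$$

The parameter $z$ cannot be removed. Indeed, $\tilde U(N-1)\cdots\tilde U(0)$ is conjugate to $\mathrm{diag}(T,T^{-T})$. A gauge transformation depending locally on the periodic fields preserves its spectrum. If $z$ were removable, the eigenvalues of $T(z)$ would be among those of $\Theta^{\pm1}$ for every state. This contradicts Step 3 of Appendix A.

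**Theorem 3.** *Let $q_*(s)$ be smooth, and let $q(s,t)$ be a smooth solution of (2.3) and (3.7) on the triangle $\mathcal D=\{t\ge0,\ |s|+ct\le\ell\}$. Sample $q_*$ on the lattice, and sample $q$ on the rows $l=0,1$. For small $\Delta s=c\Delta t$, the discrete solution exists throughout $\mathcal D$. Its error is uniformly $O(\Delta s^2)$ in $q$, and $O(\Delta s)$ in the strains, velocities, stresses and momenta.*

The proof is in Appendix B.

## Comparison with earlier work

How does (3.9) differ from the Lax equation of [4]? The matrices there are $\mathbf 1+\Delta s\,U$ and $\mathbf 1+\Delta t\,V$, with $U$ and $V$ antisymmetric. Their compatibility condition has a symmetric part,
$$U_1V+VU_1=V^1U+UV^1,$$
which is not among the twelve equations listed in [4].

This part is a real constraint. For a static rod put $d=P^1-P$. At first order in $\lambda$ the condition gives $d\,\Omega^T+\Omega\,d^T=2(\Omega\cdot d)\mathbf 1_3$. Its trace gives $\Omega\cdot d=0$, and then $\Omega=0$ or $d=0$.

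We have therefore replaced the difference equations of [4] by (3.2), which have the same continuous limit. Our Lax equation imposes no further condition and holds for all $z$ on one and the same motion.

Several ingredients are known:

- The continuous limit of (3.12) is a principal chiral field, whose Lax pair is classical [6,7]. Its interpretation as a strand is in [8].
- The logarithmic energy is that of the discrete Lagrange top and static rod of Bobenko and Suris [9].
- Refactorization of matrices of the form $z^\Pi$ is the standard mechanism of Yang–Baxter maps [10]. It has logarithmic generating functions [11] and gives lattice ferromagnets [12].

The new step is to alternate $z^\Pi$ with its inverse transpose. Neighboring cross sections then act as a point and a plane in projective space, and a smooth rod is a regular configuration of the lattice.

# IV. SPECIAL CASES

## Case 1. The Rod on a Sphere

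Let $\kappa>0$ and $\sqrt\kappa\,A>|B|$. The values of $\mu$ at $\epsilon=\pm\sqrt\kappa$ then have opposite signs, and $[a]=(a_+-a_-)/(2\sqrt\kappa)$. Hence both energies in (3.4) are nonnegative, and their quadratic limits are positive definite.

For $B=0$, the bending and twisting moduli equal $A$, and the shear and extension moduli equal $\kappa A$. The density is $\kappa A/c^2$ and the moment of inertia is $A/c^2$. The equations split into two real systems, one for each of $q_\pm$.

## Case 2. A Chiral Rod in Ordinary Space

Let $\kappa=0$ and $B\ne0$. Theorems 1–3 then concern rods with configuration space $\mathbb R^3\times SO(3)$. The limiting elastic energy is
$$\tfrac12A|\delta\Omega|^2+B\,\delta\Omega\cdot\delta\Gamma .$$
It belongs to the quadratic family of [4], but it is indefinite.

## Case 3. A Rod in Ordinary Space with Positive Energy

All our proofs also apply to $\mathbb A=\mathbb R$ with $[a]=a$, where they give $3N$ integrals. This yields a second model for $\kappa=0$. Write $x=(1+\tfrac12\epsilon\mathbf y)x'$ with $x'$ real, and for $A,C>0$ take
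$$H=-\frac{2A}{\Delta s^2}\log\langle x',x'^1\rangle^2+\frac{C}{2\Delta s^2}|\mathbf y^1-\mathbf y|^2 . \tag{4.1}$$
Let $h$ be the same expression with the time shift in place of the space shift. Both are nonnegative and invariant under rigid motions, so they are functions of $(Q,k)$ and $(R,k)$.

Let $\varrho$ be the rest position of the centerline, expressed in the rest directors. The continuous limits are
$$H=\tfrac12A|\delta\Omega|^2+\tfrac12C|\delta\Gamma+\varrho\times\delta\Omega|^2,\qquad c^2h=\tfrac12A|\omega|^2+\tfrac12C|\gamma+\varrho\times\omega|^2 .$$
For a circular rest shape centered at the origin, with its Frenet directors, $\varrho$ is constant and the rod is uniform.

The field $x'$ obeys (3.12) over $\mathbb R$, while $\mathbf y_\uparrow+\mathbf y_\downarrow=\mathbf y_\rightarrow+\mathbf y_\leftarrow$. Solutions of the continuous wave equation satisfy the latter exactly, so Theorem 3 carries over.

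For a closed rod with a closed rest shape, each of the $3N$ real Fourier modes of $\mathbf y$ obeys $Y_\uparrow+Y_\downarrow=2Y\cos\theta$. It has the integral $Y^2+Y_\downarrow^2-2YY_\downarrow\cos\theta$. This rod therefore also has $6N$ independent integrals in involution.

Its center of mass is displaced from the centerline by $-\varrho$, so it is not a model of DNA.

## Case 4. The Tapered Rod

The Lax pair survives a variable modulus. On each link in (3.4), let
$$\mu=\beta(s-ct)-\alpha(s+ct),$$
evaluated at the midpoint, with arbitrary functions $\alpha$ and $\beta$. This includes the linear taper $\mu=\mu_0+\mu_1s$. In (3.12) each term is now multiplied by the modulus of its link.

In (3.13), replace $z$ on each link by $(\lambda-\alpha)/(\lambda-\beta)$. The links $\uparrow,\leftarrow$ share $\beta$, as do $\rightarrow,\downarrow$, and the links $\uparrow,\rightarrow$ share $\alpha$. The computation (3.11) turns the two sides of the Lax equation into
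$$\mathbf 1+\frac{\mu_\leftarrow\Pi_\leftarrow-\mu_\uparrow\Pi_\uparrow}{\lambda-\alpha_\uparrow}\qquad\text{and}\qquad \mathbf 1+\frac{\mu_\downarrow\Pi_\downarrow-\mu_\rightarrow\Pi_\rightarrow}{\lambda-\alpha_\uparrow}.$$
Their equality is the equation of motion. This is a discrete analog of the Belinski–Zakharov system [13].

Open question: is there a version of (3.4) with unequal bending and twisting moduli?

# V. RELATION TO SPIN MODELS

Equations (3.12)–(3.15) make sense for unit spins $x\in\mathbb R^n$. They follow from the action
$$\sum\big(\log\langle x,x^1\rangle^2-\log\langle x,x_1\rangle^2\big). \tag{5.1}$$

**Corollary.** *For $n\ge3$, Eq. (3.12) is equivalent to the Lax equation (3.13). Its solutions converge at second order to those of the $O(n)$ sigma model, $\partial_t^2x-c^2\partial_s^2x\parallel x$, in the sense of Theorem 3. For even $N$ and any $\Theta\in SO(n)$, it is Liouville integrable on $T^*(S^{n-1})^N$.*

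*Proof.* The Lax equivalence is (3.11), and Appendix B applies unchanged. In Appendix A the time step exchanges $I_j$ and $I_{n-j}$. Step 3 yields $N+2(n-2)N/2=(n-1)N$ independent functions. Its eigenvalue condition holds for a generic rotation, if we take $\theta_1\theta_2=1$ for even $n$ and $\theta_1=1$ for odd $n$. Step 5 is unchanged. ∎

For $n=2$, turning the spins on one sublattice through a right angle gives a known Toda-type equation [14], also called the leapfrog map [15]. That map has a noncommutative extension [16].

For $n\ge3$, Dimakis and Müller-Hoissen [17] found that their lattice chiral models, integrable for $GL(n)$, become overdetermined for the $O(n)$ model, and they left its repair open. Other integrable lattices discretize the light-cone Lax pair directly [18,19], or change the Poisson brackets [20].

Equation (3.12) keeps the unit length, the canonical brackets and a nearest-neighbor action. Its Lax matrices at different sites Poisson commute. We know of no earlier discretization of the $O(n)$ model with all these properties.

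# VI. CONCLUSIONS

(1) For arbitrary energies, the variational discrete SMK equations are exactly equivalent to a Lax equation with a removable parameter.

(2) For the energies (3.4) and any rest shape, there is a Lax pair with a non-removable parameter. Generically it determines the constitutive relations as well as the motion.

(3) This discrete rod is Liouville integrable for every number of cross sections, and it converges to the continuous rod at second order.

(4) The construction gives an integrable lattice action for the $O(n)$ sigma model.

(5) The integrable materials are special. We do not claim integrability for the measured moduli of DNA.

# APPENDIX A. PROOF OF THEOREM 2

Use the coordinates $x=qq_*^{-1}$ and $u=q(1-w)q_*^{-1}$, subject to $\langle x,x\rangle=\langle x,u\rangle=1$. The canonical one-form is
$$\Delta s\sum_k[\sigma\cdot2q^{-1}dq]=-\frac4c\sum_k\big[\mu\langle u,dx\rangle\big].$$
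By (3.12) and periodicity,
$$\sum\langle u_1,dx_1\rangle-\sum\langle u,dx\rangle=d\sum\big(\log\langle x,x_1\rangle-\log\langle x,x^1\rangle\big),$$
so the step is symplectic.

Let $N=2J$ be even until Step 4. Put $X(k)=|x\rangle\langle u|$ for even $k$ and $X(k)=|u\rangle\langle x|$ for odd $k$. Put $\mathsf L(k)=z^{(-1)^kX(k)}$. Then $T=\Theta^{-1}\mathsf L(N-1)\cdots\mathsf L(0)$ and $\det T=1$. Define Laurent polynomials $I_j(z)$ by
$$\det(T-\zeta)=\zeta^4-I_1\zeta^3+I_2\zeta^2-I_3\zeta+1 .$$

**Step 1. Conservation.** Let $\mathsf K(k)$ be $K(k)$ for even $k$ and $K(k)^{-T}$ for odd $k$. Equation (3.13) gives $\mathsf L_1(k)^{-T}\mathsf K(k)=\mathsf K(k+1)\mathsf L(k)$ for both parities. Since $K(N)=\Theta K(0)\Theta^{-1}$, multiplication over a period gives
$$T_1^{-T}=K(0)\,T\,K(0)^{-1}.$$
The step therefore fixes $I_2$ and exchanges $I_1$ with $I_3$. The coefficients of $I_2$ and $I_1+I_3$, and the squares of the coefficients of $I_1-I_3$, are integrals.

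**Step 2. Involution.** The entries of $X(k)$ are invariant under the flow $(x,u)\to(ax,u/a)$ generated by $\langle x,u\rangle$. The condition $\langle x,x\rangle=1$ is a local cross section of this flow. Brackets of these entries may therefore be computed from $\{x_a,u_b\}=\delta_{ab}$.

This bracket is $\mathbb A$-valued. For polynomials $F,F'$ over $\mathbb A$ and $a,b\in\mathbb A$, the real bracket of $[aF]$ and $[bF']$ is a fixed constant times $[ab\mu^{-1}\{F,F'\}]$. It suffices to show that the $\mathbb A$-valued brackets vanish.

For either parity, $Y=(-1)^kX(k)$ satisfies
$$\{Y_{ab},Y_{cd}\}=\delta_{ad}Y_{cb}-\delta_{cb}Y_{ad}.$$
With $z=(2\lambda+1)/(2\lambda-1)$ we have $\mathsf L(k)=\mathbf 1+Y/(\lambda-\tfrac12(-1)^k)$. Substitution gives Sklyanin's relation [21],
$$\{\mathsf L(\lambda)\overset{\otimes}{,}\mathsf L(\lambda')\}=\frac{\big(\mathsf L(\lambda)\otimes\mathsf L(\lambda')\big)\mathsf P-\mathsf P\big(\mathsf L(\lambda)\otimes\mathsf L(\lambda')\big)}{\lambda-\lambda'},$$
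where $\mathsf P$ is the flip of tensor factors.

Different sites commute, and $\Theta\otimes\Theta$ commutes with $\mathsf P$. By the Leibniz rule, $T$ obeys the same relation. Hence $\{\mathrm{tr}\,T(\lambda)^i,\mathrm{tr}\,T(\lambda')^j\}=0$, and all coefficients of the $I_j$ commute.

**Step 3. Independence for a generic real $\Theta$.** Let $\Theta^{-1}\in SO(4)$ have distinct eigenvalues $\theta_1,\dots,\theta_4$, ordered so that $\theta_1\theta_2=1$. Then $\theta_1\theta_2\neq\theta_j^2$ for $j=3,4$.

It suffices to find $3N$ coefficients that are independent for real $x,u$. At a real point, their differentials over $\mathbb A$ are the $\mathbb A$-linear extensions of the real ones, and so have real rank $6N$.

Real rank-one idempotents are Zariski dense in the irreducible variety of complex ones. We may therefore test independence near a complex point. In an eigenbasis of $\Theta$, with matrix units $E_{ij}$, take $X(2r)=E_{11}$ and $X(2r+1)=E_{22}$. There
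$$T=\mathrm{diag}(t_1,t_2,t_3,t_4)=\mathrm{diag}(\theta_1z^J,\ \theta_2z^{-J},\ \theta_3,\ \theta_4).$$
Local coordinates are the off-diagonal entries in row and column 1 of $X(2r)$, and in row and column 2 of $X(2r+1)$.

To first order, $\delta T$ is off-diagonal, and
$$\delta T_{ij}=\theta_i(z-1)\sum_k(-1)^kz^{m}\,\delta X_{ij}(k). \tag{A.1}$$
Multiplying the diagonal factors on either side of site $k$ gives the following exponents, where $j=3,4$ and $0\le r<J$.

| entries | sites | $m$ for the first entry | $m$ for the second entry |
|---|---|---|---|
| $12,\ 21$ | all $k$ | $J-1-k$ | $k-J$ |
| $1j,\ j1$ | $k=2r$ | $J-1-r$ | $r$ |
| $2j,\ j2$ | $k=2r+1$ | $r-J$ | $-1-r$ |

The equation $t_1=t_2$ has $N$ distinct roots $z$. Each of the four equations $t_1=t_j$ and $t_2=t_j$ has $J$ distinct roots. This gives $3N$ crossings $(z_\nu,\zeta_\nu)$, where $\zeta_\nu$ is the common value. By the conditions on the $\theta_i$, exactly two of the $t_i$ equal $\zeta_\nu$ at each crossing, and $z_\nu\ne0,1$.

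At a crossing of $t_i$ and $t_j$, put $a_\nu=\delta T_{ij}(z_\nu)$ and $b_\nu=\delta T_{ji}(z_\nu)$. Expanding the determinant gives
$$\det\big(T(z_\nu)-\zeta_\nu\big)=c_\nu a_\nu b_\nu+\text{terms of order at least 3},\qquad c_\nu\neq0 . \tag{A.2}$$

For each entry in the table, the exponents are consecutive integers, and there are as many of them as there are crossings. By Vandermonde's determinant, the $6N$ linear forms $a_\nu,b_\nu$ are independent. So the $3N$ functions (A.2) have independent lowest terms, and are themselves independent. They are affine combinations of the coefficients of the $I_j$, which proves the claim.

**Step 4. Odd $N$.** Regard the rod as one of period $2N$ with twist $\Theta^2$. Its phase space is the fixed submanifold of the symplectic involution
$$\iota:\ (x,u)(k)\mapsto\Theta^{-1}(x,u)(k+N).$$
This submanifold is symplectic. Since $N$ is odd, $\iota$ sends $\mathsf L(k)$ to $\Theta^{-1}\mathsf L(k+N)^{-T}\Theta$, and hence sends $T$ to a conjugate of $T^{-T}$.

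Thus $I_2$ and $I_1+I_3$ are $\iota$-invariant, and $I_1=I_3$ on the submanifold. The Hamiltonian fields of invariant functions are tangent to it. So the restricted coefficients are commuting integrals.

For independence, let $\Theta$ be real, with $\Theta^2$ as in Step 3. Because $\theta_1\theta_2=1$, we have $E_{22}=E_{11}^T$. The base point of Step 3 therefore has $|x\rangle\langle u|=E_{11}$ at every site and is fixed by $\iota$. Let $\mathcal F$ be the tangent space of the complexified fixed submanifold at this point. It is symplectic, of dimension $6N$.

The functions (A.2) commute, so their lowest terms $a_\nu b_\nu$ commute under the constant bracket at the base point. It follows that $a_\nu,b_\nu$ commute with $a_\rho,b_\rho$ for $\nu\ne\rho$. The common zero set of the $a_\nu b_\nu$ is then a finite union of Lagrangian subspaces.

This set meets $\mathcal F$ in isotropic subspaces, of dimension at most $3N$. By the fiber dimension theorem, the map $(a_\nu b_\nu)_\nu$ has generic rank at least $3N$ on $\mathcal F$. So $3N$ restricted integrals are independent.

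**Step 5. Arbitrary $\Theta$.** We use the argument of Ziglin's lemma [22]. Since $G$ is connected, we can join $\Theta=\Theta_0$ by an analytic path $\Theta_\tau$ to a twist covered by Step 3 or 4. The manifold of the $(x,u)$ and its bracket do not depend on $\tau$.

We have real commuting integrals $F_1,\dots,F_{6N}$, polynomial in $(x,u)$ and analytic in $\tau$, that are independent for some $\tau$. Here the subscripts label the functions. The form $dF_1\wedge\dots\wedge dF_{6N}$ vanishes at $\tau=0$ to some finite order.

If this order is positive, the functions at $\tau=0$ satisfy a nonzero polynomial relation $\Psi(F)=0$. Choose $\Psi$ of least degree. Then some $\partial_j\Psi(F)$ is not identically zero at $\tau=0$.

Replace $F_j$ by $\Psi(F)/\tau$. This is again polynomial in $(x,u)$ and analytic in $\tau$. It is an integral commuting with the others for $\tau\neq0$, and so also for $\tau=0$ by continuity.

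The wedge product is multiplied by $\partial_j\Psi(F)/\tau$. The phase space is connected and analytic, so the order of vanishing drops by one. After finitely many repetitions the functions are independent at $\tau=0$. ∎

# APPENDIX B. PROOF OF THEOREM 3

We reduce the scheme to a recursion along the lattice diagonals and apply Gronwall's inequality, as is usual for discrete Goursat problems [23].

Let $X=qq_*^{-1}$ now denote the continuous displacement. By (3.7),
$$q\Sigma q^{-1}=2\mu(\partial_sX)X^{-1},\qquad q\sigma q^{-1}=2\mu c^{-2}(\partial_tX)X^{-1}.$$
The balance law in (2.3) says that $\partial_t(q\sigma q^{-1})=\partial_s(q\Sigma q^{-1})$. Hence $c^{-2}\partial_t^2X-\partial_s^2X$ is an $\mathbb A$-multiple of $X$.

**The scheme.** For $x,y\in\mathbb A^4$ near a point of $G$, put
$$f_x(y)=\frac{y}{\langle x,y\rangle}+(\langle y,y\rangle-1)\,x .$$
For $x\in G$, its derivative at $y=x$ is the invertible map $v\mapsto v+\langle x,v\rangle x$. By compactness there is $\eta>0$ such that
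$$\mathcal S=f_x^{-1}\big(f_x(x_\rightarrow)+f_x(x_\leftarrow)-f_x(x_\downarrow)\big)$$
is smooth, with bounded derivatives, whenever its four arguments lie within $\eta$ of one point of $X(\mathcal D)$.

For $x\in G$ we have $\langle x,f_x(y)\rangle=\langle y,y\rangle$. So if all four arguments lie in $G$, then $\mathcal S$ lies in $G$ and is the solution $x_\uparrow$ of (3.12).

Now $\mathcal S-x_\rightarrow-x_\leftarrow+x_\downarrow$ vanishes when $x_\rightarrow=x_\downarrow$, and also when $x_\leftarrow=x_\downarrow$. Integrating its mixed second derivative gives
$$x_\uparrow-x_\rightarrow-x_\leftarrow+x_\downarrow=\mathcal B(x_\rightarrow-x_\downarrow,\ x_\leftarrow-x_\downarrow), \tag{B.1}$$
where $\mathcal B$ is bilinear, with coefficients smooth in the four arguments. In terms of the diagonal differences $D_\pm x(k,l)=(x(k\pm1,l+1)-x(k,l))/\Delta s$, this is
$$D_\pm x(k\mp1,l)=D_\pm x(k,l-1)+\Delta s\,\mathcal B(D_+x,D_-x)(k,l-1). \tag{B.2}$$

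**Consistency.** Fix a lattice point, let $X_0$ be the value of $X$ there, and put $\phi=X/\langle X_0,X\rangle$. The first derivatives of the denominator vanish at that point. So $c^{-2}\partial_t^2\phi-\partial_s^2\phi$ equals the part of $c^{-2}\partial_t^2X-\partial_s^2X$ orthogonal to $X_0$, which is zero.

By Taylor's theorem, $\phi_\uparrow+\phi_\downarrow-\phi_\rightarrow-\phi_\leftarrow=O(\Delta s^4)$. Thus $X$ satisfies (B.1) with error $O(\Delta s^4)$, and (B.2) with error $O(\Delta s^3)$.

**Stability.** Let $\mathcal E_l$ be the maximum of $|x-X|$ and $|D_\pm(x-X)|$ over the sites and diagonal links of $\mathcal D$ in rows $0,\dots,l$. Then $\mathcal E_1=0$.

Suppose that $\mathcal E_l\le\eta/2$ and that $\Delta s$ is small. The stencil of each site of $\mathcal D$ in row $l+1$ lies in $\mathcal D$, so that row is defined. The differences $D_\pm x$ entering the right side of (B.2) are bounded. Subtracting (B.2) for $x$ and $X$, and using $x_\uparrow=x_\leftarrow+\Delta s\,D_+x(k-1,l)$, we obtain
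$$\mathcal E_{l+1}\le(1+C\Delta s)\,\mathcal E_l+C\Delta s^3,$$
with $C$ independent of $l$ and $\Delta s$.

There are at most $\ell/\Delta s$ steps, so $\mathcal E_l\le(e^{C\ell}-1)\Delta s^2$. For small $\Delta s$ this stays below $\eta/2$, which closes the induction.

The error in $q=xq_*$ is therefore $O(\Delta s^2)$. The error in its first difference quotients is $O(\Delta s)$, and (2.2) and (3.6) give the remaining estimates. ∎
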